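\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{prooof}{\par\noindent{\bf Proof:} }{\hfill{\bf Q.E.D.}\par\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\qJ}{{\boldsymbol J}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{{\rm wt}}

\begin{document}

\title{The Lie groups whose momentum maps\\ can always be quantized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the connected Lie groups $G$ for which every Hamiltonian $G$-space carries a star-product with a quantum momentum map. They are the compact groups $K$ and the products $K\times\R$. Every other connected Lie group, in particular every noncompact semisimple one, has a Hamiltonian action which is obstructed at second order, for all star-products and all quantum corrections. The obstruction lies in the Taylor series at a single point. It is removed neither by central charges nor by additional degrees of freedom on which $G$ acts trivially. Such points occur over a value $\mu\in\g^*$ of the momentum map if and only if the coadjoint stabilizer of $\mu$ has no compact subgroup of codimension at most one.
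\end{abstract}

\section*{Introduction}

Deformation quantization \cite{BFFLS78} replaces the Poisson bracket of a symplectic manifold $M$ by the bracket
\[
 \{k,l\}_*:=\frac{1}{i\lambda}(k*l-l*k)=\{k,l\}+O(\lambda)
\]
of a star-product on $C^\infty(M)[[\lambda]]$. Star-products always exist, and it is natural to ask whether the symmetries of a classical system can be quantized along with it. Let $M$ be a Hamiltonian $G$-space, so that the components $J_\xi$ of its equivariant momentum map satisfy $\{J_\xi,J_\eta\}=J_{[\xi,\eta]}$. A {\em quantum momentum map} is a linear map $\qJ=J+\lambda\qJ_1+\lambda^2\qJ_2+\cdots$ from the Lie algebra $\g$ to $C^\infty(M)[[\lambda]]$ such that
\begin{equation}\label{qmm}
 \{\qJ_\xi,\qJ_\eta\}_*=\qJ_{[\xi,\eta]}\qquad(\xi,\eta\in\g).
\end{equation}
A star-product admitting one is called covariant; see \cite{ACMP83}, \cite{Xu98}. Such a map is the input for the quantum BRST complex of Bordemann, Herbig and Waldmann \cite{BHW00}. In \cite[Section 3]{Bor00} Bordemann recorded the open problem of whether every momentum map has a deformation of this kind if the star-product may be chosen freely.

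The answer is positive for actions which preserve a connection, by a theorem of Fedosov \cite{Fed96}; see \cite{Gut19} for a survey of the resulting theory. Some negative results are known for more restrictive questions. A prescribed invariant star-product may have no quantum momentum map generating the undeformed action \cite{MN04}. An invariant star-product may also fail to exist \cite{Tan04}, although in that example the Moyal product is covariant. Sequences of cohomological obstructions have been defined for Poisson maps and coisotropic submanifolds \cite{Bor04}, for commuting functions \cite{GvS08}, \cite{ST12}, and for Lie algebra actions \cite{Sha16}. Gao \cite{Gao26} has recently quantized symplectic Lie algebra actions up to a cocycle.

In this paper we settle Bordemann's problem for each connected Lie group:
\begin{quote}
{\em Every Hamiltonian $G$-space has a covariant star-product if and only if $G$ is isomorphic to $K$ or to $K\times\R$ with $K$ compact.}
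\end{quote}
This is Theorem \ref{global}. Thus there are anomalous actions, with finitely many degrees of freedom, of $\R^2$, of the $ax+b$ group, and of the Lorentz and Poincar\'e groups. They exist for all noncompact semisimple groups, although Whitehead's lemma excludes anomalies at the fixed points of these groups. The result follows from a local one, Theorem \ref{local}, which identifies the values of $J$ over which anomalous points can occur.

The first obstruction comes from the restriction to $\g$ of Vey's cocycle \cite{Vey75}, the coefficient of $\lambda^2$ in the Moyal bracket. To show that this class is nonzero is not enough, because $\{\qJ_1,\qJ_1\}$ contributes in the same order. For instance, if $\{k,l\}_*=\lambda^2$ and $(s,\sigma)$ is an additional canonical pair, then $k+\lambda s$ and $l-\lambda\sigma$ commute. Additional pairs appear as soon as one passes from a subgroup to a larger group. Our main task is therefore to construct an anomaly which no such correction can cancel.

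The paper is organized as follows. Section 1 contains the existence statements, which are short consequences of Fedosov's theorem. In Section 2 we turn a variant of Groenewold's cubic identity \cite{Gro46} into two explicit commuting polynomials, and make their flows complete. Section 3 computes the anomaly. In Section 4 we transport it to arbitrary Lie groups by the symplectic induction of Kazhdan, Kostant and Sternberg \cite{KKS78}.

\medskip\noindent
{\bf Notation}: Observables are complex-valued, classical momentum maps are real, and star-products are bidifferential. A star-product therefore induces a product on $\OO_m[[\lambda]]$, where $\OO_m$ is the algebra of Taylor series at $m\in M$. A solution of (\ref{qmm}) in $\OO_m[[\lambda]]$ deforming $J$ is called a {\em formal quantum momentum map at} $m$. We write $\delta$ for the Chevalley--Eilenberg differential. For a Lie group $G$, let $d(G)$ be the smallest codimension of a compact connected subgroup.

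A canonical pair $(\vartheta,\vartheta^*)$ satisfies $\{\vartheta,\vartheta^*\}=1$. In Darboux coordinates, $P^r(k,l)$ is obtained by applying the $r$-th power of $\sum(\p_\vartheta\otimes\p_{\vartheta^*}-\p_{\vartheta^*}\otimes\p_\vartheta)$ to $k\otimes l$ and multiplying. The Moyal product has the bracket
\begin{equation}\label{moyal}
 \{k,l\}_*=\{k,l\}-\frac{\lambda^2}{24}P^3(k,l)+O(\lambda^4).
\end{equation}
We use two known results on star-products.
\begin{description}
\item[(F1)] For a Hamiltonian action of a compact group with Lie algebra $\kk$ there is a star-product with $\{J_\zeta,k\}_*=\{J_\zeta,k\}$ for all $\zeta\in\kk$ and all functions $k$ \cite[Section 5.8]{Fed96}.
\item[(F2)] On a Darboux ball every star-product is equivalent to the Moyal product through a series ${\rm id}+O(\lambda)$ of differential operators. Its centre is $\C[[\lambda]]$. The $\C[[\lambda]]$-linear derivations of a star-product are local, and on such a ball they have the form $\{k,\cdot\}_*$. See \cite{GR99}.
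\end{description}

\section{Existence of quantum momentum maps}

\begin{lemma}\label{small}
A connected Lie group $G$ has $d(G)\le1$ if and only if it is isomorphic to $K$ or $K\times\R$ with $K$ compact. In that case $d(G')\le 1$ for every closed subgroup $G'$.
\end{lemma}
\begin{prooof}
Let $K\subset G$ be compact and connected of codimension one. It acts trivially on an invariant line $\R\xi$ complementary to $\kk$. Hence $\xi$ is central and $G=K\exp(\R\xi)$. If $\exp(\R\xi)$ is relatively compact, then $G$ is compact. Otherwise it is a closed copy of $\R$, which meets $K$ trivially. The converse is clear. For the last statement use the identity component of $G'\cap K$.
\end{prooof}

\begin{prop}\label{exist}
Let $M$ be a Hamiltonian $G$-space.
\begin{enumerate}
\item If $d(G)\le1$, then $J$ itself is a quantum momentum map for some star-product.
\item If the stabilizer of $m\in M$ satisfies $d(G_m)\le1$, then some star-product has a formal quantum momentum map at $m$.
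\end{enumerate}
\end{prop}
\begin{prooof}
1. Apply (F1) to a compact subgroup of codimension at most one. Then (\ref{qmm}) holds for $\qJ=J$ whenever one argument lies in $\kk$, and such pairs span $\Lambda^2\g$.

2. Let $K\subset G_m$ be compact and connected of codimension at most one. We first show that $H^2(\g,\kk;\OO_m)=0$. Filter $\OO_m$ by the powers of the ideal of the local orbit through $m$. This is a complete $\g$-invariant filtration, and it splits $K$-equivariantly. Its $r$-th quotient consists of the Taylor series of sections of a homogeneous vector bundle over the orbit. It is thus the coinduced module ${\rm Hom}_{U(\g_m)}(U(\g),E_r)$, where $E_r$ is the $r$-th symmetric power of the complexified conormal space. By Shapiro's lemma (see \cite{Kna88}) its second $(\g,\kk)$-cohomology is $H^2(\g_m,\kk;E_r)$. This vanishes because $\Lambda^2(\g_m/\kk)=0$, and the claim follows.

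Now take the star-product (F1) for $K$. If $\qJ-J$ is a series of relative $1$-cochains, the defect in (\ref{qmm}) vanishes when one argument lies in $\kk$. By the Jacobi identity its lowest coefficient is a cocycle, hence a relative cocycle. It can be removed by a further relative $1$-cochain, and we conclude by induction on the order in $\lambda$.
\end{prooof}

\section{Two commuting Hamiltonians}

\subsection{A cubic identity}

On $\R^4$ take the coordinates $z=(x,p,y,q)$, with canonical pairs $(x,p)$ and $(y,q)$. Define cubic polynomials $A_a,B_a$ and numbers $\gamma_a$ by the following table. The last two columns are computed from them.
\[
\begin{array}{c|ccr|cr}
 a & A_a & B_a & \gamma_a & C_a:=\{A_a,B_a\} & P^3(A_a,B_a)\\ \hline
 1 & x^3 & p^3 & -2 & 9x^2p^2 & 36\\
 2 & x^2y & p^2q & 9 & 4xpyq+x^2p^2 & 12\\
 3 & x^2q & p^2y & -9 & 4xpyq-x^2p^2 & -12
\end{array}
\]
Hence
\begin{equation}\label{groen}
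 \sum_a\gamma_aC_a=0,\qquad \sum_a\gamma_aP^3(A_a,B_a)=144 .
\end{equation}
Up to a factor, the first equation is the only linear relation among the $C_a$.

Let $W$ be the smallest real space of polynomials containing the $B_a$ and stable under the three operators $\{A_a,\cdot\}$. If $x,y,q,p$ are given the degrees $1,2,2,3$, these operators do not raise the degree. So $W$ is finite-dimensional. Its elements vanish to order at least three at $z=0$.

Fix eight real numbers $\nu_x,\nu_y,\nu_t,\nu_0,\ldots,\nu_4$ which are linearly independent over $\Q$. Give $x,p,y,q$ the {\em weights} $\nu_x,-\nu_x,\nu_y,-\nu_y$. The polynomials $A_a$ and $B_a$ have the weights $\rho_a$ and $-\rho_a$, where
\[
 \rho_1=3\nu_x,\qquad \rho_2=2\nu_x+\nu_y,\qquad \rho_3=2\nu_x-\nu_y .
\]

\begin{lemma}\label{weights}
The space $W$ is the sum of its weight spaces. The space of weight $-\rho_a$ is $\R B_a$, and the space of weight zero is spanned by $C_1,C_2,C_3$.
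\end{lemma}
\begin{prooof}
The iterated brackets $\{A_{a_1},\ldots\{A_{a_r},B_b\}\ldots\}$ span $W$ and have the weights $\rho_{a_1}+\cdots+\rho_{a_r}-\rho_b$. The coefficient of $\nu_x$ is at least $-1$ if $r\ge1$, and at least $1$ if $r\ge2$. So the weight $-\rho_a$ requires $r=0$ and $b=a$, while the weight zero requires $r=1$ and $a_1=b$.
\end{prooof}

\subsection{The polynomials}

Choose a basis $(b_i)$ of $W$ which consists of weight vectors and contains the $B_a$. Write $w=\sum w_ib_i$, and let $v_a$ be the coordinate $w_i$ belonging to $B_a$. Let $S$ be the symplectic vector space with the canonical pairs
\[
 (x,p),\ (y,q),\ (t,t^*),\ (u_a,u_a^*)_{1\le a\le3},\ (w_i,w_i^*)_i,\ (r_j,r_j^*)_{0\le j\le4}.
\]
Extend the weights by
\[
 \wt(t)=\nu_t,\quad \wt(u_a)=-\rho_a,\quad \wt(w_i)=-\nu_t-\wt(b_i),\quad \wt(r_j)=\nu_j,
\]
and give conjugate coordinates opposite weights. No coordinate has weight zero. Put $h:=-\sum\wt(\vartheta)\,\vartheta\vartheta^*$, summed over the pairs. The operator $\{h,\cdot\}$ multiplies each monomial by its weight.

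With the abbreviations
\[
 \eps_j:=r_jr_j^*,\qquad E:=\sum_iw_ib_i(z),\qquad
 \tilde A_a:=A_a(z)+\langle w^*,\{A_a,w\}\rangle ,
\]
where $\{A_a,w\}$ is regarded as an element of $W$, we define
\begin{equation}\label{seed}
 f:=h+\sum_{a=1}^3u_a(\tilde A_a-\eps_au_a^*),\qquad g:=t\,(E-\eps_0t^*).
\end{equation}

\begin{lemma}
The polynomials $f$ and $g$ have weight zero, and $\{f,g\}=0$. Both $f-h$ and $g$ vanish to order at least three at the origin.
\end{lemma}
\begin{prooof}
The weights of $\tilde A_a$ and $E$ are $\rho_a$ and $-\nu_t$. So $f$ and $g$ have weight zero, and in particular $\{h,g\}=0$. The two summands of $\tilde A_a$ contribute $\{A_a,w\}(z)$ and $-\{A_a,w\}(z)$ to $\{\tilde A_a,E\}$, which therefore vanishes. The polynomials $f-h$ and $g$ have no canonical pair in common apart from those in $z,w,w^*$. The last statement is clear.
\end{prooof}

The terms containing the $\eps_j$ will serve to control the first order quantum corrections.

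\subsection{Completion of the flows}

To obtain group actions we need complete Hamiltonian vector fields. The hyperbolicity of $h$ provides them.

\begin{lemma}\label{complete}
There are smooth real functions $\tilde f,\tilde g$ on $S$ which agree with $f,g$ near $0$, satisfy $\{\tilde f,\tilde g\}=0$, and have complete Hamiltonian vector fields.
\end{lemma}
\begin{prooof}
Let $\chi$ be a compactly supported function equal to $1$ near $0$. For $\theta>0$ put $\tilde f(v):=h(v)+\chi(v/\theta)(f-h)(v)$ and $Y:=\{\tilde f,\cdot\}$. The vector field $Y$ differs from the diagonal linear field $\{h,\cdot\}$ by at most ${\rm const}\cdot\theta|v|$. In particular it is complete.

Let $\ell$ be the sum of the squares of the coordinates, each taken with the sign of its weight. For small $\theta$ there is a constant $C>0$ such that, on all of $S$,
\[
 |v|^2\le C\,Y\ell,\qquad \big|Y(|v|^2)\big|\le C\,Y\ell .
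\]
Thus $\ell$ increases along orbits, and any two points $v,v'$ of one orbit satisfy
\begin{equation}\label{lyap}
 \big||v'|^2-|v|^2\big|\le C\,|\ell(v')-\ell(v)| .
\end{equation}
Let $B$ be the open ball of radius $r$ about $0$. Since $|\ell(v)|\le|v|^2$, an orbit segment with both ends in $B$ stays within distance $r\sqrt{1+2C}$ of $0$. Choose $r$ so small that $\tilde f=f$ there. Then $g|_B$ extends to a smooth $Y$-invariant function $g'$ on the open set $\Omega$ swept out by $B$.

Away from $0$ the field $Y$ is transverse to the cone $\ell=0$, and each nonconstant orbit meets this cone at most once. Put $R(v):=|v'|^2$ if the orbit of $v$ meets the cone in $v'$, and $R(v):=0$ if it misses the cone. The function $R$ is invariant, the set $R>0$ is open, and $R$ is smooth on it. By (\ref{lyap}), $R(v)\le(1+C)|v|^2$. On an orbit missing the cone, $\ell$ is bounded in one time direction. Then $|v|^2$ is integrable in that direction, so the orbit comes arbitrarily close to $0$. Together with the invariance and the bound on $R$, this shows that $R$ is continuous at its zeros and that $\{R<r^2\}\subset\Omega$.

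Choose a smooth $\psi$ equal to $1$ near $0$ and to $0$ on $[r^2/2,\infty)$. Then $\tilde g:=\psi(R)g'$, extended by zero, is smooth, $Y$-invariant and equal to $g$ near $0$. Its Hamiltonian flow exists for a uniform positive time on the relatively compact set $B$. It commutes with the flow of $Y$, so it exists for the same time on $\Omega$. Outside $\Omega$ it is stationary. Hence it is complete.
\end{prooof}

Let $H_0:=\R^2$ and let $H_1$ be the connected $ax+b$ group. For $\kappa\in\{0,1\}$ the Lie algebra of $H_\kappa$ has a basis with $[\xi_1,\xi_2]=\kappa\xi_2$. Add a canonical pair $(s,\sigma)$ to $S$ and put
\begin{equation}\label{F}
 F_1:=f-\kappa s\sigma,\qquad F_2:=s^\kappa g,\qquad\mbox{so that}\quad\{F_1,F_2\}=\kappa F_2 .
\end{equation}

\begin{cor}\label{Hk}
There is a Hamiltonian action of $H_\kappa$ on $S\times\R^2$ which fixes the origin and whose momentum map equals $(F_1,F_2)$ near the origin.
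\end{cor}
\begin{prooof}
Replace $f,g$ by $\tilde f,\tilde g$ in (\ref{F}). Both flows are complete. For $s\tilde g$ this holds because $s$ and $\tilde g$ are conserved, so that one follows the flow of $\tilde g$ on $S$ at constant speed while $\sigma$ moves linearly. By Palais' theorem \cite{Pal57}, an action of a finite-dimensional Lie algebra generated by complete vector fields integrates to the simply connected group.
\end{prooof}

\section{Computation of the anomaly}

We need the anomaly of (\ref{F}) in the presence of further variables. Let $\aaa$ be a real Lie algebra spanned by elements $\xi,\eta$ and a central element $Z$, with
\begin{equation}\label{alg}
 [\xi,\eta]=\kappa\eta+Z .
\end{equation}
Here $Z$ may be zero, and is required to be zero if $\kappa=1$. Let $n$ stand for finitely many further canonical pairs. Let $\OO$ be the algebra of complex formal power series in $n,s,\sigma$ and the coordinates of $S$. Throughout this section $J:\aaa\to\OO$ is a Lie algebra homomorphism of the form
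\begin{equation}\label{model}
 J_\zeta=\Phi_\zeta(n)+\alpha_\zeta(n)F_1+\beta_\zeta(n)F_2
\end{equation}
with the following properties.
\begin{description}
\item[(H1)] $d\Phi_\zeta(0)=0$ for all $\zeta$. We denote the quadratic part of $\Phi_\zeta$ by $\Phi^{(2)}_\zeta$.
\item[(H2)] The pair $(\alpha_\zeta(0),\beta_\zeta(0))$ equals $(1,0)$, $(0,1)$, $(0,0)$ for $\zeta=\xi,\eta,Z$, respectively.
\item[(H3)] No nontrivial rational combination of the eight numbers $\nu$ lies in the $\Q$-span of $1$ and the eigenvalues of $\{\Phi_\xi^{(2)},\cdot\}$ on the linear forms in $n$.
\end{description}
The algebra $\aaa$ acts on $\OO$ by $\zeta\cdot k:=\{J_\zeta,k\}$.

\subsection{The relevant Taylor coefficients}

Give $n,s,\sigma$ weight zero. Each $J_\zeta$ has weight zero, so $\OO=\OO_0\oplus\OO_{\ne0}$ as an $\aaa$-module. Here $\OO_0$ consists of the series in monomials of weight zero, and $\OO_{\neq0}$ of the series in the remaining monomials.

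By the independence of the $\nu$, an element $k\in\OO_0$ contains $r_j,r_j^*$ only through $\eps_j$. The $\eps_j$ are central in the Poisson algebra $\OO_0$, so we can treat them as constants. Let $k|$ be the result of the substitution
\[
 z=0,\qquad t^*=u^*=w^*=0,\qquad \eps_4=-\nu_4^{-1}(\nu_0\eps_0+\cdots+\nu_3\eps_3).
\]
Then $f|=g|=0$. Put
\[
 {\cal R}:=\C[[n,s,\sigma]],\qquad J^0_\zeta:=\Phi_\zeta-\kappa\alpha_\zeta s\sigma\in{\cal R},\qquad e:=s^\kappa\eps_0 .
\]
For $b\in W$ let $\p_b$ be the derivative with respect to $w$ in the direction $b$. Since $A_a$ and $E$ vanish to third order in $z$, formulas (\ref{seed}) and (\ref{model}) give
\begin{equation}\label{action}
 (\zeta\cdot k)|=\{J_\zeta^0,k|\}
 +\alpha_\zeta\sum_au_a\big(\eps_a\p_{u_a}-\p_{\{A_a,w\}}\big)k|
 +e\beta_\zeta\,t\p_tk| .
\end{equation}
We extract the following elements of ${\cal R}[[\eps_0,\ldots,\eps_3]]$, evaluating the derivatives at $t=u=w=0$:
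\[
 k_a:=\p_t\p_{u_a}\p_{B_a}k|,\qquad k'_a:=\p_t\p_{C_a}k|,\qquad \bar k:=\sum_a\gamma_ak_a .
\]
Thus $k_a$ is the coefficient of the monomial $tu_av_a$, which has weight zero. By (\ref{groen}) we have $\sum_a\gamma_ak_a'=0$. From (\ref{action}) we obtain
\begin{eqnarray}
 (\zeta\cdot k)_a&=&\{J^0_\zeta,k_a\}+(\eps_a\alpha_\zeta+e\beta_\zeta)k_a-\alpha_\zeta k'_a,\label{acta}\\
 (\zeta\cdot k)'_a&=&\{J^0_\zeta,k'_a\}+e\beta_\zeta k'_a.\label{actb}
\end{eqnarray}

Let $I$ denote the ideal generated by $n$ and $\sigma$, in ${\cal R}$ or in a power series ring over it. By (H1) the derivations $\{J^0_\zeta,\cdot\}$ preserve $I$. On ${\cal R}/I=\C[[s]]$ they induce $\kappa\alpha_\zeta(0)s\p_s$. Finally put ${\cal A}:=\C[[s,\eps_0]]$. An equation {\em holds in} ${\cal A}$ if it holds modulo $I$ at $\eps_1=\eps_2=\eps_3=0$.

\subsection{First order corrections}

\begin{lemma}\label{normal}
Every $1$-cocycle $c:\aaa\to\OO$ is cohomologous to one whose values $k=c(\zeta)$ lie in $\OO_0$ and satisfy
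\begin{equation}\label{flat}
 k_a\in I,\quad k'_a\in I\quad(a=1,2,3),\qquad \bar k\in I^2\qquad\mbox{at }\eps_1=\eps_2=\eps_3=0 .
\end{equation}
\end{lemma}
\begin{prooof}
{\em Step 1: reduction to weight zero.} This is the argument of the Poincar\'e--Dulac normal form. The Lie derivative $L_\xi$ on cochains with values in $\OO_{\neq0}$ preserves the filtration by the order of vanishing. On each finite-dimensional quotient it is induced by ${\rm ad}\,\xi$ and by the quadratic part $h+\Phi_\xi^{(2)}-\kappa s\sigma$ of $J_\xi$. Each of its eigenvalues is a nonzero weight plus an element of the span in (H3). Hence $L_\xi$ is invertible. Cartan's formula $L_\xi=\delta i_\xi+i_\xi\delta$ gives $H^1(\aaa;\OO_{\ne0})=0$, so we may assume that $c$ takes values in $\OO_0$.

\smallskip
{\em Step 2: the condition on $\bar k$.} Set $\eps_1=\eps_2=\eps_3=\eps$ and reduce modulo $I^2$. By (\ref{acta}) and $\sum\gamma_ak'_a=0$, the map $k\mapsto\bar k$ is a surjective homomorphism from $\OO_0$ to the module
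\[
 {\cal N}:=({\cal R}/I^2)[[\eps_0,\eps]],\qquad
 \zeta\mapsto\{J_\zeta^0,\cdot\}+\eps\alpha_\zeta+e\beta_\zeta .
\]
We claim that $H^1(\aaa;{\cal N})=0$.

The chain of ideals ${\cal R}\supset I\supset(\sigma)+I^2\supset I^2$ is invariant. Its middle quotient is the tensor product of $\C[[s]]$ with the linear forms in $n$. The $\Phi^{(2)}_\zeta$ define a representation of the solvable algebra $\aaa$ on these linear forms, and we refine the chain by an invariant flag. This gives a finite filtration of ${\cal N}$ with quotients $\C[[s,\eps_0,\eps]]$. On each quotient the generators act as
\[
 \xi\mapsto\kappa s\p_s+\eps+\chi_1,\qquad \eta\mapsto e+\chi_2,\qquad Z\mapsto0,
\]
with complex constants $\chi_1,\chi_2$. It suffices to prove the claim for such a quotient.

Let $b$ be a cocycle with values in it. The cocycle condition on $(\eta,Z)$ reads $(e+\chi_2)b(Z)=0$, so $b(Z)=0$. The condition on $(\xi,\eta)$ then reads
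\[
 (\kappa s\p_s-\kappa+\chi_1+\eps)\,b(\eta)=(e+\chi_2)\,b(\xi).
\]
The operator on the left multiplies the coefficient of each monomial $s^i\eps_0^j$ by a nonzero element of $\C[[\eps]]$. Since $e+\chi_2$ is either a unit or such a monomial, it divides $b(\eta)$. After subtracting a coboundary we have $b(\eta)=0$, and the same equation gives $b(\xi)=0$. This proves the claim.

We may therefore assume that $\overline{c(\zeta)}=0$ in ${\cal N}$ for all $\zeta$. This implies the last condition in (\ref{flat}). It remains true when we subtract $\delta k$ for some $k\in\OO_0$ with $\bar k=0$.

\smallskip
{\em Step 3: the conditions on $k_a$ and $k'_a$.} Now work modulo $I$, with independent $\eps_1,\eps_2,\eps_3$. By (\ref{acta}) and (\ref{actb}), the cocycle condition on $(\eta,Z)$ gives $e\,c(Z)_a=e\,c(Z)'_a=0$. So these coefficients of $c(Z)$ vanish. Write $U:=c(\xi)$, $V:=c(\eta)$ and $D:=\kappa(s\p_s-1)$. The condition on $(\xi,\eta)$ gives
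\begin{equation}\label{UV}
 (D+\eps_a)V_a-V'_a=eU_a,\qquad DV'_a=eU'_a .
\end{equation}
In particular $D^2V_a=0$ in ${\cal A}/(e)$. Summing the first equation against $\gamma_a$ yields
\[
 D\bar V+\sum_a\gamma_a\eps_aV_a=e\bar U .
\]
Differentiate this with respect to $\eps_a$ at $\eps_1=\eps_2=\eps_3=0$. Since $\gamma_a\neq0$, we see that $V_a$ lies in the image of $D$ on ${\cal A}/(e)$. But $D$ is diagonal on monomials, so its image meets the kernel of $D^2$ trivially. Therefore $V_a=e\varphi_a$ in ${\cal A}$ for some $\varphi_a\in{\cal A}$.

By Step 2, $\sum\gamma_a\varphi_a=0$. The element $k:=\sum\varphi_atu_av_a$ thus has $\bar k=0$. After subtracting $\delta k$ we have $V_a=0$ in ${\cal A}$.

Again by Step 2, $\sum\gamma_aU_a=0$ in ${\cal A}$. Hence there is a linear map $\varphi:W\to{\cal A}$ which vanishes on the nonzero weight spaces and satisfies $\varphi(C_a)=-U_a$. The element $k:=t\varphi(w)$ lies in $\OO_0$ and has $k_a=0$. In ${\cal A}$ we find $(\xi\cdot k)_a=U_a$ and $(\eta\cdot k)_a=0$. After subtracting $\delta k$ we have $U_a=V_a=0$ in ${\cal A}$. Now (\ref{UV}) gives first $V_a'=0$ and then $U'_a=0$ in ${\cal A}$.
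\end{prooof}

\begin{lemma}\label{bracket}
If $k,l\in\OO_0$ both satisfy (\ref{flat}), then $\overline{\{k,l\}}=0$ in ${\cal A}$.
\end{lemma}
\begin{prooof}
We compute the coefficient of $tu_av_a$ in $\{k,l\}|$. The divisors of this monomial have the following weights:
\[
\begin{array}{c|c|c|c|c|c|c|c}
 1 & t & u_a & v_a & tu_a & tv_a & u_av_a & tu_av_a\\ \hline
 0 & \nu_t & -\rho_a & \rho_a-\nu_t & \nu_t-\rho_a & \rho_a & -\nu_t & 0
\end{array}
\]
The pairs $(r_j,r_j^*)$ do not contribute to the bracket. We treat the other pairs in three groups.

The pairs $(x,p)$ and $(y,q)$ give products of factors of weights $\pm\nu_x$ or $\pm\nu_y$. These weights are not in the table, so there is no contribution.

Next let $\vartheta$ be one of $t,u_b,w_i$. A contribution from $\p_\vartheta k\,\p_{\vartheta^*}l$ contains as a factor the coefficient in $k|$ of a monomial $\vartheta m$ of weight zero, where $m$ divides $tu_av_a$. For $\vartheta=t$ or $\vartheta=u_b$ the table forces $\vartheta m=tu_av_a$. For $\vartheta=w_i$ it forces either $m=tu_a$ and $\wt(b_i)=-\rho_a$, or $m=t$ and $\wt(b_i)=0$. By Lemma \ref{weights} the coefficient in question is $k_a$ or a linear combination of $k'_1,k_2',k_3'$. It vanishes in ${\cal A}$. The same holds with $k$ and $l$ exchanged.

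Finally consider $n,s,\sigma$. The only divisors of weight zero are $1$ and $tu_av_a$. These variables therefore contribute $\{k^\circ,l_a\}+\{k_a,l^\circ\}$, where $k^\circ,l^\circ$ are the values of $k|,l|$ at $t=u=w=0$. Summing against $\gamma_a$ gives $\{k^\circ,\bar l\}+\{\bar k,l^\circ\}$. This vanishes in ${\cal A}$ because $\{{\cal R},I^2\}\subset I$.
\end{prooof}

\subsection{The second order equation}

\begin{theorem}\label{anomaly}
Let $J$ be as in (\ref{model}), subject to (H1)--(H3), and let $*$ be the Moyal product. There is no linear map $\qJ=J+O(\lambda)$ from $\aaa$ to $\OO[[\lambda]]$ which satisfies (\ref{qmm}) modulo $\lambda^3\OO[[\lambda]]+\C[[\lambda]]$.
\end{theorem}
\begin{prooof}
Suppose that $\qJ=J+\lambda c+\lambda^2\qJ_2+\cdots$ is such a map. In first order we find that $\delta c$ has constant values. We may subtract from $c$ its value at the origin. Since $dJ_\zeta(0)=0$, the cochain $\delta c$ then vanishes at the origin, so $\delta c=0$.

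For $k\in\OO$, the automorphism $\exp(\lambda\{k,\cdot\}_*)$ preserves our assumption on $\qJ$ and replaces $c$ by $c-\delta k$. So we may suppose that $c$ has the form given in Lemma \ref{normal}. By (\ref{moyal}) the second order equation is
\begin{equation}\label{second}
 \delta\qJ_2(\zeta,\zeta')+\{c(\zeta),c(\zeta')\}=\frac1{24}P^3(J_\zeta,J_{\zeta'})+{\rm const}.
\end{equation}
Take its part of weight zero, apply $k\mapsto\bar k$, and pass to ${\cal A}$. The constant disappears, and so does the bracket on the left, by Lemma \ref{bracket}.

To compute the remaining term on the right, write $J_\zeta=J^-_\zeta+\beta_\zeta s^\kappa tE$. The series $J_\zeta^-$ is invariant under the symplectic scalings of the pair $(t,t^*)$, so $P^3(J^-_\zeta,J^-_{\zeta'})|$ does not depend on $t$. A term containing $E$ survives at $z=0$ only if all three derivatives are taken in $z$. If it contains $E$ twice, it is then divisible by $t^2$. The part of $J^-_\zeta$ which is cubic in $z$ is $\alpha_\zeta\sum u_aA_a$. Consequently
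\[
 P^3(J_\zeta,J_{\zeta'})_a=s^\kappa(\alpha_\zeta\beta_{\zeta'}-\alpha_{\zeta'}\beta_\zeta)\,P^3(A_a,B_a).
\]

Let $b(\zeta)\in{\cal A}$ be the image of the weight zero part of $\qJ_2(\zeta)$. By (\ref{groen}), (\ref{acta}) and (H2), equation (\ref{second}) on $(\eta,Z)$ becomes $e\,b(Z)=0$, whence $b(Z)=0$. On $(\xi,\eta)$ it now becomes
\[
 \kappa(s\p_s-1)\,b(\eta)-s^\kappa\eps_0\,b(\xi)=6s^\kappa .
\]
The coefficient of $s^\kappa\eps_0^0$ is $0$ on the left and $6$ on the right. This is a contradiction.
\end{prooof}

\section{Induction and the classification}

\begin{lemma}\label{subgroup}
Let $G$ be a connected Lie group with $d(G)\ge2$. Then there are a closed connected subgroup $H$, a number $\kappa\in\{0,1\}$, and a surjective homomorphism $\pi:H\to H_\kappa$ whose kernel is a central torus. The basis $\xi_1,\xi_2$ has lifts $\xi,\eta\in\h$ which generate a Lie algebra $\aaa$ as in (\ref{alg}), with $\pi_*Z=0$.
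\end{lemma}
\begin{prooof}
Let $T$ be a normal torus of maximal dimension. It is central because $G$ is connected. The group $G':=G/T$ has $d(G')\ge2$. It has no nontrivial normal torus, since the preimage of one would be compact, connected and solvable, hence a larger normal torus. We shall find a closed copy of some $H_\kappa$ in $G'$ and take for $H$ its preimage.

Suppose that $\g'$ contains a nonabelian two-dimensional subalgebra $\mathfrak b$. The corresponding homomorphism $H_1\to G'$ is a closed embedding, because already the adjoint representation $H_1\to GL(\mathfrak b)$ is injective and proper.

Suppose that there is no such subalgebra. Then $\g'$ does not contain $\mathfrak{sl}_2(\R)$, so its Levi factors are of compact type. By Weyl's theorem they generate compact subgroups. The nilradical $N$ of $G'$ is closed. Its maximal compact subgroup is a torus which is normal in $G'$, hence trivial. So $N$ is simply connected. If $\dim N\ge2$, a nonzero central element of its Lie algebra $\mathfrak n$ and any independent element generate a closed copy of $\R^2$. If $\dim N\le1$, our supposition makes $\mathfrak n$ central. The radical $\mathfrak r$ satisfies $[\mathfrak r,\mathfrak r]\subset\mathfrak n$, so it is nilpotent and equals $\mathfrak n$. A Levi subgroup then has codimension at most one, contradicting $d(G')\ge2$.

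For $\kappa=0$ take any lifts and put $Z:=[\xi,\eta]$. For $\kappa=1$ take any lifts $\xi,\eta'$ and put $\eta:=[\xi,\eta']$. Then $\eta-\eta'$ lies in the Lie algebra of $T$, so $[\xi,\eta]=\eta$.
\end{prooof}

\begin{defi}
A point $m$ of a Hamiltonian $G$-space $M$ is {\em anomalous} if, for every star-product defined near $m$, there is no linear map $\qJ=J+O(\lambda)$ with values in $\OO_m[[\lambda]]$ which satisfies (\ref{qmm}) modulo $\lambda^3$ and constants. It is {\em stably anomalous} if $(m,m')$ is anomalous in $M\times M'$ for every symplectic manifold $M'$ with trivial action and every $m'\in M'$.
\end{defi}

\begin{theorem}\label{local}
Let $G$ be a connected Lie group and let $G_\mu$ be the coadjoint stabilizer of $\mu\in\g^*$.
\begin{enumerate}
\item If $d(G_\mu)\le1$, then at every point of $J^{-1}(\mu)$ in every Hamiltonian $G$-space there is a formal quantum momentum map for some star-product.
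\item If $d(G_\mu)\ge2$, then there is a connected Hamiltonian $G$-space with a stably anomalous point in $J^{-1}(\mu)$.
\end{enumerate}
\end{theorem}
\begin{prooof}
1. If $J(m)=\mu$ then $G_m\subset G_\mu$. Apply Lemma \ref{small} to the identity components, and then Proposition \ref{exist}.

2. Apply Lemma \ref{subgroup} to the identity component of $G_\mu$. Let $H$ act on $S\times\R^2$ through $\pi$ and Corollary \ref{Hk}; the numbers $\nu$ will be chosen below. Add the $H$-invariant constant $\mu|_\h$ to the momentum map and call the result $j$.

Trivialize $T^*G=G\times\g^*$ by left translations, and let $H$ act on it by right translations. The diagonal action on $T^*G\times(S\times\R^2)$ is free and proper. The reduced space
\[
 M:=\big\{(\tau,\mu',v)\in G\times\g^*\times(S\times\R^2)\ :\ \mu'|_\h=j(v)\big\}\big/H
\]
is a connected Hamiltonian $G$-space with $J[\tau,\mu',v]=\mu'\circ{\rm Ad}(\tau^{-1})$, see \cite{KKS78}. The point $m:=[1,\mu,0]$ is fixed by $H$, and $J(m)=\mu$.

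Choose coordinates $X$ on $G/H$ centred at the base point, and a local section $\tau(X)$ with $\tau(0)=1$. For $\zeta\in\g$ there are a unique vector field $Y_\zeta(X)$ and a unique $\h$-valued function $\phi_\zeta(X)$ with
\[
 {\rm Ad}(\tau(X)^{-1})\zeta=(\tau^{-1}d\tau)(Y_\zeta(X))+\phi_\zeta(X).
\]
For $\zeta\in\h$ we have $Y_\zeta(0)=0$ and $\phi_\zeta(0)=\zeta$. A point of $M$ near $m$ has a unique representative $(\tau(X),\mu',v)$. Put $X^*:=\mu'\circ\tau^{-1}d\tau$. On these representatives the canonical one-form of $T^*G$ restricts to $\langle X^*,dX\rangle$. So $(X,X^*,v)$ are Darboux coordinates, and
\begin{equation}\label{induced}
 J_\zeta=\langle X^*,Y_\zeta(X)\rangle+\langle j(v),\phi_\zeta(X)\rangle .
\end{equation}

Let $n$ consist of $X$, $X^*-X^*(m)$, and Darboux coordinates of $M'$ centred at $m'$. The restriction of (\ref{induced}) to $\aaa$ has the form (\ref{model}), with
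\[
 \Phi_\zeta=\langle X^*,Y_\zeta\rangle+\langle\mu,\phi_\zeta\rangle,\qquad
 \pi_*\phi_\zeta=\alpha_\zeta\xi_1+\beta_\zeta\xi_2 .
\]
Condition (H1) holds because $H$ fixes $m$, and (H2) holds because $\phi_\zeta(0)=\zeta$. The function $\Phi_\xi$ does not depend on the $\nu$, and $M'$ only adds zero eigenvalues. So the $\nu$ can be chosen to satisfy (H3) for all $M'$ at once.

By (F2), a solution of (\ref{qmm}) modulo $\lambda^3$ and constants for any star-product would give one for the Moyal product of our coordinates. Its restriction to $\aaa$ would contradict Theorem \ref{anomaly}.
\end{prooof}

\begin{theorem}\label{global}
For a connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is isomorphic to $K$ or to $K\times\R$ with $K$ compact.
\item Every Hamiltonian $G$-space has a star-product for which $J$ is a quantum momentum map.
\item Every Hamiltonian $G$-space has a star-product with a quantum momentum map.
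\item For every Hamiltonian $G$-space $M$ there are a nonempty symplectic manifold $M'$, a star-product on $M\times M'$, and a representation of $\g$ by $\C[[\lambda]]$-linear derivations of this star-product of the form $\{J_\zeta,\cdot\}+O(\lambda)$.
\end{enumerate}
\end{theorem}
\begin{prooof}
Proposition \ref{exist} shows that 1 implies 2, and 2 trivially implies 3. To pass from 3 to 4, take $M'$ to be a point and use the derivations $\{\qJ_\zeta,\cdot\}_*$.

Suppose that 1 fails. Then $d(G)\ge2$, and Theorem \ref{local} with $\mu=0$ gives a space $M$ with a stably anomalous point $m$. Suppose that derivations as in 4 exist. By (F2), near $(m,m')$ they have the form $\{\qJ_\zeta,\cdot\}_*$, where $\qJ$ can be taken linear in $\zeta$ and equal to $J$ in order zero. Since the derivations form a representation, the defect in (\ref{qmm}) is central, hence constant. This is impossible.
\end{prooof}

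If the Hamiltonian vector fields are not required to be complete, then even compact Lie algebras such as $\mathfrak{su}(3)$ have anomalies.

\begin{cor}
Let $\g$ be a finite-dimensional real Lie algebra. Formal quantum momentum maps exist at all points, for all symplectic manifolds $M$ and all homomorphisms $J:\g\to C^\infty(M,\R)$, if and only if $\g$ is $0$, $\R$ or $\mathfrak{so}(3)$.
\end{cor}
\begin{prooof}
For these three algebras a stabilizer $\g_m$ has dimension at most one or is semisimple. Hence $H^2(\g_m;E_r)=0$ for all $r$, by Whitehead's lemma in the latter case. The proof of Proposition \ref{exist} then applies with $\kk=0$.

Every other $\g$ has a two-dimensional subalgebra $\h$, as the Levi decomposition shows. Carry out the reduction in the proof of Theorem \ref{local} locally near $(1,0,0)$, with this $\h$ and with $\mu=0$. This does not require $\h$ to generate a closed subgroup. It yields a homomorphism (\ref{induced}) to which Theorem \ref{anomaly} applies.
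\end{prooof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item For $\mathfrak{sl}_2(\R)$ there is a polynomial example. Take $\kappa=1$ in (\ref{F}), let $1$ and the $\nu$ be linearly independent over $\Q$, and add a pair $(X,X^*)$. The polynomials
\[
 J_-=X^*,\qquad J_0=F_1-XX^*,\qquad J_+=X^2X^*-2XF_1+F_2
\]
satisfy $\{J_0,J_\pm\}=\pm J_\pm$ and $\{J_+,J_-\}=-2J_0$. Theorem \ref{anomaly} applies to the pair $J_0,J_+$. So these relations cannot be quantized, whatever corrections are added to the generators.

\item For the connected Poincar\'e group, a value $\mu$ with timelike energy-momentum has a stabilizer with identity component $SO(2)\times\R$ or $SO(3)\times\R$. No anomalous point lies over it. On the orbit of a massless particle without spin the stabilizer is $SE(2)\times\R$, and anomalous points do occur.

\item The quantum BRST charge of \cite{BHW00}, \cite{Bor00} is built from a quantum momentum map. By Theorem \ref{global}, the existence of this map is a real hypothesis on the action for every connected group other than $K$ and $K\times\R$. Our examples are not proper, and $J$ is singular at the anomalous point. We make no statement about regular constraint surfaces, or about BRST charges whose structure functions are deformed as well.
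\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACMP83} D.~Arnal, J.-C.~Cortet, P.~Molin, G.~Pinczon: {\em Covariance and geometrical invariance in $*$ quantization.} J.~Math.~Phys. {\bf 24} (1983), 276--283.

\bibitem{BFFLS78} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz, D.~Sternheimer: {\em Deformation theory and quantization.} Ann.~Phys. {\bf 111} (1978), 61--151.

\bibitem{Bor00} M.~Bordemann: {\em The deformation quantization of certain super-Poisson brackets and BRST cohomology.} arXiv:math/0003218.

\bibitem{Bor04} M.~Bordemann: {\em (Bi)modules, morphismes et r\'eduction des star-produits: le cas symplectique, feuilletages et obstructions.} arXiv:math/0403334.

\bibitem{BHW00} M.~Bordemann, H.-C.~Herbig, S.~Waldmann: {\em BRST cohomology and phase space reduction in deformation quantization.} Commun.~Math.~Phys. {\bf 210} (2000), 107--144.

\bibitem{Fed96} B.~Fedosov: {\em Deformation Quantization and Index Theory.} Akademie Verlag, Berlin, 1996.

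\bibitem{Gao26} H.~Gao: {\em Deformation quantization of symplectic vector fields.} arXiv:2602.10988.

\bibitem{GvS08} M.~D.~Garay, D.~van Straten: {\em Classical and quantum integrability.} arXiv:0802.1647.

\bibitem{Gro46} H.~J.~Groenewold: {\em On the principles of elementary quantum mechanics.} Physica {\bf 12} (1946), 405--460.

\bibitem{Gut19} S.~Gutt: {\em Group actions in deformation quantisation.} arXiv:1904.12930.

\bibitem{GR99} S.~Gutt, J.~Rawnsley: {\em Equivalence of star products on a symplectic manifold: an introduction to Deligne's \v Cech cohomology classes.} J.~Geom.~Phys. {\bf 29} (1999), 347--392.

\bibitem{KKS78} D.~Kazhdan, B.~Kostant, S.~Sternberg: {\em Hamiltonian group actions and dynamical systems of Calogero type.} Comm.~Pure Appl.~Math. {\bf 31} (1978), 481--507.

\bibitem{Kna88} A.~W.~Knapp: {\em Lie Groups, Lie Algebras, and Cohomology.} Princeton University Press, 1988.

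\bibitem{MN04} M.~F.~M\"uller-Bahns, N.~Neumaier: {\em Some remarks on $\g$-invariant Fedosov star products and quantum momentum mappings.} J.~Geom.~Phys. {\bf 50} (2004), 257--272.

\bibitem{Pal57} R.~S.~Palais: {\em A global formulation of the Lie theory of transformation groups.} Mem.~Amer.~Math.~Soc. {\bf 22} (1957).

\bibitem{Sha16} G.~Sharygin: {\em Deformation quantization and the action of Poisson vector fields.} arXiv:1612.02673.

\bibitem{ST12} G.~Sharygin, D.~Talalaev: {\em Deformation quantization of integrable systems.} arXiv:1210.2840.

\bibitem{Tan04} X.~Tang: {\em A counter example of invariant deformation quantization.} arXiv:math/0411626.

\bibitem{Vey75} J.~Vey: {\em D\'eformation du crochet de Poisson sur une vari\'et\'e symplectique.} Comment.~Math.~Helv. {\bf 50} (1975), 421--454.

\bibitem{Xu98} P.~Xu: {\em Fedosov $*$-products and quantum momentum maps.} Commun.~Math.~Phys. {\bf 197} (1998), 167--197.

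\end{thebibliography}

\end{document}
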